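\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\proof}{\par\noindent{\it Proof.\ \ }}
\newcommand\qed{\nolinebreak\hfill$\Box$\par\vskip12pt}
\newcommand\calD{{\mathcal D}}
\newcommand\calG{{\mathcal G}}
\newcommand\calH{{\mathcal H}}
\newcommand\F{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Translation nets of large degree and their translation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The translation group of a finite translation plane is elementary abelian. An old problem asks how many parallel classes force the same conclusion for a translation net of order $s$. When $s$ is a power of a fixed prime, the known bounds are linear in $s$. We show that, for $s\geq 10^{24}$, a translation net whose translation group is not elementary abelian has at most $s^{2/3}+1$ parallel classes, and we construct nets with exactly this number whenever $s$ is the cube of an odd prime power. For all even $s$ we prove the bound $20\sqrt{s}$, which has the correct order of magnitude for powers of $2$.
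\end{abstract}

\section{Introduction}

In \cite{DGLP}, Devillers, Giudici, Li and Praeger studied \emph{nicely affine} designs. These admit a point-transitive group whose orbits on blocks are parallel classes, and any two non-parallel blocks have the same number $\mu$ of common points. They proved in \cite[Theorem 1.8]{DGLP} that, when there are at least three classes, such a group is elementary abelian if it is regular on points and normal in a pairwise transitive group. In this paper we take $\mu=1$, drop the pairwise transitive group, and ask when the number of parallel classes alone forces this conclusion. All groups and designs are finite.

\begin{definition}\label{def:net}{\rm
A \emph{net} of \emph{order} $s\geq2$ and \emph{degree} $r$ is a set of $s^2$ points together with $r$ partitions, called \emph{parallel classes}, into \emph{lines} of size $s$, such that lines from different classes meet in exactly one point. It is a \emph{translation net} with \emph{translation group} $G$ if $G$ is a group of automorphisms that is regular on points and fixes each parallel class.
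}\end{definition}

\begin{definition}\label{def:pcp}{\rm
A \emph{partial congruence partition} of a group $G$ of order $s^2$ is a set of subgroups $A_1,\dots,A_r$ of order $s$, called \emph{components}, such that $A_i\cap A_j=1$ whenever $i\neq j$.
}\end{definition}

These two notions are equivalent, the lines of the net being the cosets of the components (Lemma~\ref{lem:dict}). We always have $r\leq s+1$. Equality gives a translation plane, and then $G$ is elementary abelian \cite{Andre}.

The problem of finding the largest possible degree when $G$ is \emph{not} elementary abelian arose from Dillon's work on difference sets \cite{Dillon} and from the work of Jungnickel \cite{J1,J2} and Sprague \cite{Sprague} on nets; see the survey \cite{Jsurvey}. It reduces to the case $s=p^n$ with $p$ prime. Abelian groups were treated by Bailey and Jungnickel \cite{BJ}. For $p=2$ and $n\geq4$, Frohardt \cite{Frohardt} proved that $r<2^{n-1}$. Hachenberger \cite{H93} extended this to
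\begin{equation}\label{eq:hach}
r\leq \frac{p^{n-1}-1}{p-1}\qquad\mbox{for all primes $p$ and all $n\geq4$},
\end{equation}
and we know of no later improvement. For fixed $p$ this bound is linear in $s$. In the other direction, Hachenberger \cite{H92} found nonabelian examples with $s=p^3$ and $r=p^2+1$ for each odd prime $p$.

Our main result shows that the relation between $r$ and $s$ in those examples is the extremal one.

\begin{theorem}\label{main}
Let $\calD$ be a translation net of order $s$ and degree $r$, with a translation group $G$ that is not elementary abelian. Then $r<3s^{2/3}+16\sqrt{s}$. Moreover, if $s\geq10^{24}$, then
\[
r\leq s^{2/3}+1.
\]
\end{theorem}

The proof also gives information about the groups that reach this bound.

\begin{theorem}\label{structure}
Let $\calD$ and $G$ be as in Theorem $\ref{main}$, with $s\geq10^{24}$ and $r\geq s^{2/3}$. Then $s=q^3$ for a power $q$ of an odd prime $p$, the group $G$ has exponent $p$, and its derived subgroup is central of order $s$.
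\end{theorem}

The following construction shows that every such $q$ occurs. For prime $q$ it has the parameters of the examples in \cite{H92}. Vectors in $\F_q^3$ are written $\xi=(\xi_0,\xi_1,\xi_2)$, and $\xi\cdot\xi'$ and $\xi\times\xi'$ are the usual dot and cross products.

\begin{construction}\label{constr}
Let $q$ be an odd prime power, and let $T^3+c_1T^2+c_2T+c_3$ be irreducible over $\F_q$. Let $G$ be the set of pairs $(\xi,\eta)$ of vectors in $\F_q^3$, with multiplication
\[
(\xi,\eta)(\xi',\eta')=(\xi+\xi',\ \eta+\eta'+\xi\times\xi').
\]
For $a,b\in\F_q$ put $n_{a,b}=(1,a,b)$ and $\varphi_{a,b}(\xi)=\bigl(0,\,(c_2a+c_3b)\xi_1,\,(a+c_1b)\xi_2\bigr)$. Define
\begin{align*}
A_{a,b}&=\{(\xi,\ \varphi_{a,b}(\xi)+\lambda n_{a,b})\mid \xi\cdot n_{a,b}=0,\ \lambda\in\F_q\},\\
A_\infty&=\{(\xi,\eta)\mid \xi_1=\xi_2=\eta_0=0\}.
\end{align*}
\end{construction}

\begin{theorem}\label{thm:constr}
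In Construction $\ref{constr}$, $G$ is a nonabelian group, and it is the translation group of a net of order $q^3$ and degree $q^2+1$ with components $A_\infty$ and the $A_{a,b}$.
\end{theorem}

Thus for every odd prime power $q\geq10^8$, the largest degree for order $q^3$ is exactly $q^2+1$. For $2$-groups, the case considered by Dillon and Frohardt, the exponent is different.

\begin{theorem}\label{even}
Let $\calD$ and $G$ be as in Theorem $\ref{main}$. If $s$ is even then $r\leq20\sqrt{s}$. On the other hand, for each $s=2^n$ with $n\geq3$ there is a translation net of order $s$ and degree greater than $\sqrt{s}/3$ with a nonabelian translation group.
\end{theorem}

\begin{remark}{\rm
(a) For $p=2$, Theorem~\ref{even} improves \eqref{eq:hach} for all $n\geq11$. For $s\geq10^{24}$, Theorem~\ref{main} improves \eqref{eq:hach} for all $n\geq6$, while \eqref{eq:hach} remains the better bound for $n=4,5$.

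(b) Our argument has parallels with the proof of \cite[Theorem 1.8]{DGLP}. There the blocks through the identity are subgroups that factorise the regular group in pairs. Comparing them with characteristic subgroups shows that they are abelian, and the structure of a product of two abelian subgroups finishes the argument. We compare the components with the characteristic subgroups $\Phi=\Phi(G)$ and $\Psi=[\Phi,G]\Phi^p$, and study the quotients in which two components become abelian. In place of transitivity we use an average over the normal subgroups of $G$ that have index $p$ in $\Phi$ or in $\Psi$.
}\end{remark}

Section 2 collects some preliminary results. Section 3 contains the examples and the proof of Theorem~\ref{thm:constr}. In Section 4 we study how the components meet $\Phi$ and $\Psi$. Section 5 deals with odd primes. Section 6 deals with the prime $2$ and completes the proofs of Theorems~\ref{main}, \ref{structure} and~\ref{even}.

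\subsection*{Commentary and open problems}

We have not tried to optimise the constants. The threshold $10^{24}$ comes from setting aside $O(\sqrt{s})$ components, and we do not know whether any threshold is needed.

\begin{problem}{\rm
Does the bound $r\leq s^{2/3}+1$ of Theorem~\ref{main} hold for every $s$?
}\end{problem}

Our results determine the largest degree exactly for large odd prime powers that are cubes, and up to a constant factor for powers of $2$. They do not determine it for the remaining prime powers.

\begin{problem}{\rm
Find the order of magnitude of the largest degree when $s=p^n$, with $p$ odd and $n$ not divisible by $3$.
}\end{problem}

\section{Definitions and preliminary results}

\subsection{Links between nets and groups}

The first two lemmas are well known (see \cite{Frohardt,J1,Sprague}), and we include the short proofs.

\begin{lemma}\label{lem:dict}
A group $G$ of order $s^2$ is a translation group of a net of degree $r$ if and only if it has a partial congruence partition $A_1,\dots,A_r$. In that case $G=A_iA_j$ for all $i\neq j$.
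\end{lemma}
\proof
Given a net, identify its points with $G$ so that $G$ acts by right multiplication. Let $A$ be a line through $1$ and let $a\in A$. Then $Aa^{-1}$ is a line through $1$ in the same class as $A$, so $Aa^{-1}=A$. Hence the $r$ lines through $1$ are subgroups, and they meet pairwise in $1$. Conversely, given the components, we have $|A_iA_j|=s^2$ and so $G=A_iA_j$. Therefore each right coset of $A_i$ meets each right coset of $A_j$ in exactly one point.
\qed

\begin{lemma}\label{lem:sylow}
If a translation net has degree $r$ and its order $s$ is not a prime power, then $r\leq\sqrt{s}+1$.
\end{lemma}
\proof
Choose a prime $p$ dividing $s$ such that the $p$-part $s_p$ of $s$ is at most $\sqrt{s}$, and let $P$ be a Sylow $p$-subgroup of $G$. For each $i$, some conjugate of $A_i$ meets $P$ in a subgroup $P_i$ of order $s_p$. Let $i\neq j$ and $g\in G$, and write $g=ab$ with $a\in A_i$ and $b\in A_j$. Then $A_i^g\cap A_j=(A_i\cap A_j)^b=1$. Hence the $P_i$ meet pairwise trivially, and $r(s_p-1)\leq s_p^2-1$.
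\qed

\subsection{Group theoretic concepts}

Let $G$ be a $p$-group. Its Frattini subgroup $\Phi(G)=G'G^p$ is the smallest normal subgroup with elementary abelian quotient. We regard elementary abelian $p$-groups as vector spaces over $\F_p$. If $E$ is such a space and $U\leq E$, then $U^\perp$ denotes the annihilator of $U$ in the dual space $E^*$.

Let $K\neq1$ be a normal subgroup of $G$. By a \emph{$G$-hyperplane} of $K$ we mean a subgroup of index $p$ in $K$ that is normal in $G$. These are the preimages of the hyperplanes of the vector space $K/[K,G]K^p$. Every proper subgroup of $K$ that is normal in $G$ lies in a $G$-hyperplane of $K$. If the image of a subgroup $H\leq K$ in $K/[K,G]K^p$ has order $h$ and index $u$, then the proportion of $G$-hyperplanes of $K$ containing $H$ is
\begin{equation}\label{eq:prop}
\frac{u-1}{hu-1}\geq\frac1h\Bigl(1-\frac1u\Bigr).
\end{equation}
In particular this proportion is either $0$ or at least $1/(2|H|)$.

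\begin{lemma}\label{lem:orbits}
Let $G$ be a $p$-group with a partial congruence partition $A_1,\dots,A_r$, and let $G$ act on a set $\Omega$. Then at most $|\Omega|/(p-1)$ components have more orbits on $\Omega$ than $G$ has.
\end{lemma}
\proof
Let $V$ be the space of real functions on $\Omega$ with sum zero on every $G$-orbit. Averaging over $A_i$ is the orthogonal projection $e_i$ of $V$ onto the subspace $V_i$ of $A_i$-invariant functions. For $i\neq j$, each element of $G$ is uniquely a product of an element of $A_i$ and an element of $A_j$. So $e_ie_j$ is averaging over $G$, which is zero on $V$. Hence the $V_i$ are pairwise orthogonal, and $\sum_i\dim V_i\leq|\Omega|$.

Now $\dim V_i$ is the number of $A_i$-orbits minus the number of $G$-orbits. All orbit lengths are powers of $p$, so both numbers are congruent to $|\Omega|$ modulo $p-1$. Thus $\dim V_i\geq p-1$ whenever $V_i\neq0$.
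\qed

\section{Examples and proof of Theorem \ref{thm:constr}}

We first give the examples needed for Theorem~\ref{even}. We use a result of Dillon \cite{Dillon} and Dye \cite{Dye}: for even $m$, a nondegenerate quadratic space of plus type and dimension $2m$ over $\F_2$ contains $2^{m-1}+1$ totally singular $m$-subspaces that meet pairwise trivially.

\begin{example}\label{ex:even}{\rm
Let $n\geq3$, and let $m$ be the even member of $\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$, so that $2\leq m<n$. Let $D$ be the extraspecial group of plus type and order $2^{1+2m}$, and let $G=D\times C_2^{\,2(n-m)-1}$. Then $G$ is nonabelian of order $s^2$, where $s=2^n$, and it has a partial congruence partition with
\[
r=\min\{2^{m-1},2^{n-m}\}+1>\sqrt{s}/3
\]
components.
}\end{example}

\begin{lemma}\label{lem:exeven}
The group in Example $\ref{ex:even}$ has the stated partial congruence partition.
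\end{lemma}
\proof
Squaring induces a quadratic form of plus type on $D/D'$. Take totally singular $m$-subspaces $U_1,\dots,U_r$ that meet pairwise trivially. The preimage of $U_i$ in $D$ is elementary abelian, so it contains a complement $L_i$ to $D'$. The centre $Z$ of $G$ is elementary abelian of order $2^{2(n-m)}$. Viewing it as a $2$-dimensional space over $\F_{2^{n-m}}$, choose distinct $1$-subspaces $Z_1,\dots,Z_r$.

Each subgroup $A_i=L_iZ_i$ has order $2^n$ and meets $Z$ in $Z_i$. For $i\neq j$ the images of $A_i$ and $A_j$ in $G/Z$ meet trivially, so $A_i\cap A_j=Z_i\cap Z_j=1$. Finally, $m-1$ and $n-m$ are both at least $(n-3)/2$, so $r>\sqrt{s/8}>\sqrt{s}/3$.
\qed

\noindent
{\it Proof of Theorem $\ref{thm:constr}$.}
The cross product is bilinear, so $G$ is a group. It is nonabelian because the cross product is skew-symmetric and $q$ is odd. Each of $A_\infty$ and $A_{a,b}$ is a $3$-dimensional subspace of $\F_q^6$. If $\xi$ and $\xi'$ are orthogonal to $n_{a,b}$, then $\xi\times\xi'$ is a multiple of $n_{a,b}$, so $A_{a,b}$ is a subgroup. The cross product term vanishes on $A_\infty$, so this is a subgroup too.

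An element of $A_\infty\cap A_{a,b}$ has $\xi_1=\xi_2=0$ and $\xi\cdot n_{a,b}=0$, so $\xi=0$. It also has $\lambda=\eta_0=0$, and hence it is the identity.

Now let $(\xi,\eta)\in A_{a',b'}\cap A_{a'',b''}$, where $(a,b):=(a'-a'',b'-b'')\neq(0,0)$. In both subgroups the parameter $\lambda$ equals $\eta_0$. Subtracting the defining equations gives
\[
a\xi_1+b\xi_2=0,\qquad \varphi_{a,b}(\xi)+\lambda(0,a,b)=0.
\]
By the first equation, $(\xi_1,\xi_2)=\kappa(b,-a)$ for some $\kappa\in\F_q$. Taking the dot product of the second with $\xi$, we obtain
\[
\kappa^2(a^3+c_1a^2b+c_2ab^2+c_3b^3)=0.
\]
The second factor is nonzero by the choice of the cubic. Hence $\kappa=0$, so $\xi=0$, and then $\lambda=0$. Thus the $q^2+1$ subgroups meet pairwise trivially, and Lemma~\ref{lem:dict} applies.
\qed

\section{Components and the Frattini subgroup}

By Lemma~\ref{lem:sylow} we may concentrate on $p$-groups. The following notation is used in the rest of the paper.

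\begin{hypothesis}\label{hyp}{\rm
Let $G$ be a $p$-group of order $s^2$ that is not elementary abelian, with a partial congruence partition $A_1,\dots,A_r$. Put
\[
\Phi=\Phi(G)\neq1,\qquad \Psi=[\Phi,G]\Phi^p,\qquad E=G/\Phi,\qquad Y=\Phi/\Psi.
\]
Let $E_i$ be the image of $A_i$ in $E$, let $X_i=E_i^\perp$, and let $Y_i$ be the image of $A_i\cap\Phi$ in $Y$. Put
\begin{gather*}
x_i=|X_i|=|E:E_i|,\qquad u_i=|Y:Y_i|,\qquad v_i=|\Psi:A_i\cap\Psi|,\\
w_i=|A_i\cap\Phi|,\qquad y_i=|Y_i|,\qquad z_i=|A_i\cap\Psi|.
\end{gather*}
}\end{hypothesis}

Since $A_i$ has order $s$ and index $s$, we have, for every $i$,
\begin{equation}\label{eq:orders}
w_i=y_iz_i,\qquad s=x_iu_iv_i,\qquad |E|=sx_i/w_i,\qquad |\Phi|=sw_i/x_i.
\end{equation}

We begin with three standard counts.

\begin{lemma}\label{lem:pack}
Assume Hypothesis $\ref{hyp}$ holds. Then the subspaces $X_i$ are nonzero and meet pairwise trivially. Moreover:
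\begin{enumerate}[(a)]
\item $\sum_i w_i(1-1/x_i)<s$, and hence $\sum_iw_i<2s$;
\item $\sum_i x_i(1-1/w_i)<s$, and hence $\sum_{i:\,w_i>1}x_i<2s$;
\item $\sum_{i:\,z_i>1}1/v_i<2$.
\end{enumerate}
\end{lemma}
\proof
As $A_i\neq G$ we have $A_i\Phi\neq G$, so $X_i\neq0$. For $i\neq j$ we have $E_i+E_j=E$, so $X_i\cap X_j=0$. Hence $\sum_i(x_i-1)<|E|$, and (a) follows from \eqref{eq:orders}. Similarly (b) follows from $\sum_i(w_i-1)<|\Phi|$, and (c) from $\sum_i(z_i-1)<|\Psi|$.
\qed

Let $N$ be a $G$-hyperplane of $\Phi$. Then $\Phi/N$ is central of order $p$ in $G/N$, so taking commutators defines an alternating form $E\times E\to\Phi/N\cong\F_p$. Let $R(N)$ be its radical, and define $M(N)$ and $I(N)$ by
\[
|E:R(N)|=M(N)^2,\qquad I(N)=\{i\mid A_i\cap\Phi\leq N\}.
\]
A totally isotropic subspace of $E/R(N)$ has order at most $M(N)$. Consequently
\begin{equation}\label{eq:isotropic}
M(N)\leq|G:C|\quad\mbox{whenever }\Phi\leq C\leq G\mbox{ and }C'\leq N.
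\end{equation}

\begin{lemma}\label{lem:first}
Assume Hypothesis $\ref{hyp}$ holds, and let $N$ be a $G$-hyperplane of $\Phi$ with $|I(N)|\geq2$. Then:
\begin{enumerate}[(a)]
\item $|I(N)|\leq M(N)+1\leq x_i+1$ for each $i\in I(N)$, and $G/N$ is nonabelian;
\item $|I(N)|\leq\sqrt{s}+1$;
\item $\sum_{i\in I(N)}x_i\leq|E|/M(N)$.
\end{enumerate}
\end{lemma}
\proof
Write $I$, $R$, $M$ for $I(N)$, $R(N)$, $M(N)$.

(a) For $i\in I$, the group $A_iN/N$ embeds in $E$, so it is elementary abelian. Since $G/N$ is a product of two such subgroups and is not elementary abelian, it is nonabelian. Thus $M>1$. For $i\in I$ the images of the $E_i$ in $E/R$ are totally isotropic, and any two of them span $E/R$. So they all have order $M$ and meet pairwise trivially. Hence $|I|(M-1)\leq M^2-1$, and $M\leq|E:E_i|=x_i$.

(b) Let $S$ be the preimage of $R$ in $G$. Then $|S|=(s/M)^2$, and $S\neq1$ since $S\geq\Phi$. By the proof of (a), $|A_i\cap S|=s/M$ for $i\in I$. These subgroups form a partial congruence partition of $S$, so $|I|\leq s/M+1$. One of $M$ and $s/M$ is at most $\sqrt{s}$.

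(c) The group $S/N$ is abelian. Fix a nontrivial linear character of $\Phi/N$. It has $|R|=|E|/M^2$ extensions to $S/N$. For $i\in I$, the image of $A_i\cap S$ in $S/N$ has order $s/(Mw_i)$ and meets $\Phi/N$ trivially. So the number of extensions that are trivial on this image is $|R|Mw_i/s=x_i/M$. No extension is counted for two indices $i\neq j$, because $S=(A_i\cap S)(A_j\cap S)$. Thus $\sum_{i\in I}x_i/M\leq|E|/M^2$.
\qed

By part (a), $\sum_{i\in I(N)}1/(x_i+1)\leq1$, and this is also true when $|I(N)|\leq1$. Averaging over all $G$-hyperplanes $N$ of $\Phi$ and using \eqref{eq:prop}, we obtain
\begin{equation}\label{eq:average}
\sum_i\frac{1-1/u_i}{y_i(x_i+1)}\leq1,\qquad\mbox{and hence}\qquad
\sum_{i:\,u_i>1}\frac1{y_ix_i}\leq3.
\end{equation}

We need a similar estimate one layer lower. If $\Psi\neq1$ and $L$ is a $G$-hyperplane of $\Psi$, put $J(L)=\{i\mid A_i\cap\Psi\leq L\}$.

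\begin{lemma}\label{lem:second}
Assume Hypothesis $\ref{hyp}$ holds with $\Psi\neq1$, and let $L$ be a $G$-hyperplane of $\Psi$ with $|J(L)|\geq2$. Then there is a $G$-hyperplane $N$ of $\Phi$ such that:
\begin{enumerate}[(a)]
\item $Y_i\cap Y_j\leq N/\Psi$ for all distinct $i,j\in J(L)$;
\item $\sum_{i\in J(L)\setminus I(N)}1/u_i<p/(p-1)$.
\end{enumerate}
Moreover $\sum_{i\in J(L)}1/u_i\leq7/2$.
\end{lemma}
\proof
As $\Psi/L$ is central in $G/L$, the map $\Phi\times G\to\Psi/L\cong\F_p$ given by $(f,g)\mapsto[f,g]L$ is a homomorphism in each variable. It factors through $Y\times E$, and so defines a linear map $\gamma:Y\to E^*$. For $i\in J(L)$ we have $[A_i\cap\Phi,A_i]\leq A_i\cap\Psi\leq L$, that is,
\begin{equation}\label{eq:gamma}
\gamma(Y_i)\leq X_i.
\end{equation}

Suppose that $\gamma=0$. Then $\Phi/L$ is central in $G/L$, so $f\mapsto f^pL$ is a homomorphism from $\Phi$ onto $\Psi/L$. Its kernel $N_0$ is a $G$-hyperplane of $\Phi$. For $g,h\in G$ we have $[g,h]^p\equiv[g^p,h]\equiv1$ modulo $L$, so $G/N_0$ is abelian. If $i\in J(L)$ and $f\in A_i\cap\Phi$, then $f^p\in A_i\cap\Psi\leq L$. Hence $J(L)\subseteq I(N_0)$, which contradicts Lemma~\ref{lem:first}(a).

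Thus $\rho:=|\gamma(Y)|>1$. Choose $N$ such that $N/\Psi$ is a hyperplane of $Y$ containing $\ker\gamma$. Part (a) follows from \eqref{eq:gamma}, since $X_i\cap X_j=0$.

Let $J_0$ be the set of $i\in J(L)$ with $\gamma(Y_i)=0$, and let $J_1=J(L)\setminus J_0$. Then $J_0\subseteq I(N)$. For $i\in J_1$ the subspaces $\gamma(Y_i)$ of $\gamma(Y)$ are nonzero, meet pairwise trivially by \eqref{eq:gamma}, and have order at least $\rho/u_i$. Therefore
\[
\Bigl(1-\frac1p\Bigr)\sum_{i\in J_1}\frac{\rho}{u_i}\leq\sum_{i\in J_1}\bigl(|\gamma(Y_i)|-1\bigr)<\rho.
\]
This proves (b), and shows that $\sum_{i\in J_1}1/u_i<2$.

Finally let $C$ be the centraliser of $\Phi/L$ in $G$. It is the preimage of the subspace of $E$ annihilated by $\gamma(Y)$, so $\Phi\leq C$ and $|G:C|=\rho$. Since $[[C,G],C]\leq[\Phi,C]\leq L$, the three subgroups lemma gives $[C',G]\leq L$. So the image of $C'$ in $Y$ lies in $\ker\gamma$, and $C'\leq N$. By \eqref{eq:isotropic} and Lemma~\ref{lem:first}(a), $|J_0|\leq\rho+1$. For $i\in J_0$ we have $u_i\geq|Y:\ker\gamma|=\rho$. Hence $\sum_{i\in J_0}1/u_i\leq(\rho+1)/\rho\leq3/2$.
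\qed

The averages give no information about a component whose intersection with $\Phi$ or $\Psi$ lies in no $G$-hyperplane. There are few such components.

\begin{lemma}\label{lem:full}
Assume Hypothesis $\ref{hyp}$ holds, and let $K$ be a nontrivial normal subgroup of $G$ contained in $\Phi$. Then there are at most $5\sqrt{s}$ indices $i$ such that $A_i\cap K$ lies in no $G$-hyperplane of $K$.
\end{lemma}
\proof
At most one component contains $K$. By Lemma~\ref{lem:pack}(a), fewer than $2\sqrt{s}$ components satisfy $|A_i\cap K|>\sqrt{s}$. Let $B$ be the set of the remaining indices $i$ for which $A_i\cap K$ lies in no $G$-hyperplane of $K$. It suffices to show that $|B|\leq2\sqrt{s}$, and we may assume that $B$ is non-empty.

Let $\omega=\max_{i\in B}|A_i\cap K|$. Then $\omega\leq\sqrt{s}$ and $\omega<|K|$, so there is a normal subgroup $K_0$ of $G$ with $K_0\leq K$ and $|K:K_0|=p\omega$. For $i\in B$, the subgroup $(A_i\cap K)K_0$ is proper in $K$ and lies in no $G$-hyperplane of $K$. So it is not normal in $G$, although it is normalised by $A_i$. Hence $A_i$ has more orbits than $G$ in the conjugation action on $K/K_0$. By Lemma~\ref{lem:orbits}, $|B|\leq p\omega/(p-1)\leq2\sqrt{s}$.
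\qed

\begin{proposition}\label{prop:good}
Assume Hypothesis $\ref{hyp}$ holds, and let
\[
\calG=\{i\mid z_i=1,\ w_i>1,\ u_i>1\}.
\]
Then $r\leq|\calG|+16\sqrt{s}$, and
\begin{equation}\label{eq:good}
\sum_{i\in\calG}w_i<2s,\qquad\sum_{i\in\calG}x_i<2s,\qquad
\sum_{i\in\calG}\frac1{w_ix_i}\leq3,\qquad\sum_{i\in\calG}\frac1{u_i}\leq\frac72.
\end{equation}
In particular $r<3s^{2/3}+16\sqrt{s}$.
\end{proposition}
\proof
The indices with $w_i=1$ lie in every set $I(N)$, so by Lemma~\ref{lem:first}(b) there are at most $2\sqrt{s}$ of them. By Lemma~\ref{lem:full} with $K=\Phi$, there are at most $5\sqrt{s}$ indices with $u_i=1$. If $\Psi=1$, this accounts for all indices outside $\calG$.

Suppose that $\Psi\neq1$. By Lemma~\ref{lem:full}, there are at most $5\sqrt{s}$ indices that lie in no set $J(L)$. Every index outside $\calG$ that we have not yet counted belongs to
\[
B=\{i\mid z_i>1,\ u_i>1,\mbox{ and }i\in J(L)\mbox{ for some }L\}.
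\]
For every $G$-hyperplane $L$ of $\Psi$ we have $\sum_{i\in J(L)}1/u_i\leq7/2$. This is Lemma~\ref{lem:second} if $|J(L)|\geq2$, and is clear otherwise. Averaging over $L$ and using \eqref{eq:prop} gives $\sum_{i\in B}1/(z_iu_i)\leq7$. With Lemma~\ref{lem:pack} and \eqref{eq:average}, we now have
\[
\sum_{i\in B}\frac{w_i}{s}<2,\qquad\sum_{i\in B}\frac1{v_i}<2,\qquad
\sum_{i\in B}\frac1{y_ix_i}\leq3,\qquad\sum_{i\in B}\frac1{z_iu_i}\leq7.
\]
By \eqref{eq:orders}, the product of the four summands with index $i$ equals $s^{-2}$. H\"older's inequality therefore gives $|B|s^{-1/2}\leq84^{1/4}<4$. In total, at most $(2+5+5+4)\sqrt{s}$ indices lie outside $\calG$.

The first three inequalities in \eqref{eq:good} follow from Lemma~\ref{lem:pack} and \eqref{eq:average}, since $y_i=w_i$ for $i\in\calG$. If $\Psi\neq1$, the fourth holds because $\calG\subseteq J(L)$ for every $L$. If $\Psi=1$, it follows from the second, since then $1/u_i=x_i/s$. Finally, H\"older's inequality applied to the first three gives $|\calG|^3\leq12s^2$, so $|\calG|<3s^{2/3}$.
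\qed

\section{The case $p$ odd}

Throughout this section we assume that Hypothesis~\ref{hyp} holds with $p$ odd and $s\geq10^{24}$, and that $r\geq q^2$, where $q$ is the real number $s^{1/3}$. Note that $\sqrt{s}\leq10^{-4}q^2$. We determine enough of the structure of $G$ to count all the components exactly, including those outside $\calG$.

\begin{lemma}\label{lem:type}
At least $0.7q^2$ indices $i\in\calG$ satisfy $w_i=x_i=q$. In particular $q$ is a power of $p$, $|E|=|\Phi|=s$, and $w_i=x_i$ for all $i$.
\end{lemma}
\proof
Suppose that $k$ indices in $\calG$ satisfy $x_i<150$. By \eqref{eq:good}, the sum of $1/w_i$ over these indices is at most $450$. The Cauchy--Schwarz inequality gives $k^2\leq450\cdot2s$, so $k\leq30\sqrt{s}$. In the same way, at most $30\sqrt{s}$ indices in $\calG$ satisfy $w_i<150$. By the last inequality in \eqref{eq:good}, at most $525$ satisfy $u_i<150$. Let $\calH$ be the set of $i\in\calG$ with $x_i,w_i,u_i\geq150$. Then
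\[
|\calH|\geq r-76\sqrt{s}-525\geq0.99q^2.
\]

For $i\in\calH$ put $a_i=w_i/q$, $b_i=x_i/q$ and $h_i=a_i+b_i+1/(a_ib_i)$. By the first inequalities in Lemma~\ref{lem:pack}(a), Lemma~\ref{lem:pack}(b) and \eqref{eq:average},
\[
\sum_{i\in\calH}h_i=q^2\sum_{i\in\calH}\Bigl(\frac{w_i}{s}+\frac{x_i}{s}+\frac1{w_ix_i}\Bigr)\leq3\Bigl(\frac{150}{149}\Bigr)^2q^2<3.05q^2.
\]

If $a_i=b_i=1$ then $h_i=3$. We claim that $h_i>3.3$ otherwise. If $a_i\neq b_i$, then one is at least three times the other, so $(a_i+b_i)^2\geq\frac{16}{3}a_ib_i$. The arithmetic--geometric mean inequality, applied to two copies of $(a_i+b_i)/2$ and to $1/(a_ib_i)$, gives $h_i\geq3(4/3)^{1/3}>3.3$. If $a_i=b_i\neq1$, then $a_i^3=w_i^3/s$ is an integral power of $p$, so $a_i\geq3^{1/3}$ or $a_i\leq3^{-1/3}$. The function $2a+a^{-2}$ decreases for $0<a<1$, increases for $a>1$, and exceeds $3.3$ at $a=3^{\pm1/3}$. This proves the claim.

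If $k_0$ indices in $\calH$ have $a_i=b_i=1$, it follows that $3.3|\calH|-0.3k_0<3.05q^2$. Hence $k_0>0.7q^2$. The remaining assertions follow from \eqref{eq:orders}.
\qed

\begin{lemma}\label{lem:central}
We have $\Psi=1$, that is, $\Phi$ is central and elementary abelian.
\end{lemma}
\proof
Suppose not, and let $L$ be a $G$-hyperplane of $\Psi$. The indices given by Lemma~\ref{lem:type} lie in $J(L)$ and satisfy $u_i=|Y|/q\leq q^2/p$. Let $N$ be as in Lemma~\ref{lem:second}. By part (b) of that lemma, fewer than $q^2/(p-1)\leq q^2/2$ of these indices lie outside $I(N)$. By Lemma~\ref{lem:first}(b), at most $\sqrt{s}+1$ lie in $I(N)$. This is a contradiction, since $q^2/2+\sqrt{s}+1<0.7q^2$.
\qed

\begin{lemma}\label{lem:rank}
The group $G$ has exponent $p$, and $M(N)\geq q$ for every $G$-hyperplane $N$ of $\Phi$.
\end{lemma}
\proof
By Lemma~\ref{lem:central}, commutators and $p$th powers of elements of $G$ depend only on their images in $E$. Let $i\neq j$. For elements with images in $E_i\cap E_j$, we can compute these commutators and powers in $A_i$ or in $A_j$, so they are trivial. Thus the preimage of $E_i\cap E_j$ in $G$ is elementary abelian. Note that $(E_i\cap E_j)^\perp=X_i+X_j$.

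We claim that a nonzero $\lambda\in E^*$ lies in $X_i+X_j$ for at most $s+2r$ ordered pairs $(i,j)$ with $i\neq j$. Indeed $\lambda$ lies in at most one $X_i$, so at most $2r$ pairs have $\lambda\in X_i\cup X_j$. For any other such pair, $\lambda=\mu+\nu$ with $0\neq\mu\in X_i$ and $0\neq\nu\in X_j$. Then $\mu$ determines $(i,j)$, and there are at most $|E|=s$ choices for $\mu$. This proves the claim. Also, since $r\geq q^2$,
\begin{equation}\label{eq:pairs}
\frac{r(r-1)}{s+2r}\geq\frac{q^2-1}{q+2}>q-2.
\end{equation}

By the claim and \eqref{eq:pairs}, no nonzero $\lambda$ lies in all the $X_i+X_j$, so the subspaces $E_i\cap E_j$ span $E$. As $p$ is odd and $G'$ is central of exponent dividing $p$, taking $p$th powers is a homomorphism $E\to\Phi$. It vanishes on each $E_i\cap E_j$, so $G$ has exponent $p$.

It follows that $G/N$ is nonabelian, so $M:=M(N)>1$. The image of $E_i\cap E_j$ in $E/R(N)$ is totally isotropic, and hence has index at least $M$. So $X_i+X_j$ contains at least $M-1$ of the $M^2-1$ nonzero elements of $R(N)^\perp$. Summing over all pairs and using the claim, we obtain
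\[
r(r-1)(M-1)\leq(M^2-1)(s+2r).
\]
By \eqref{eq:pairs}, $M>q-3$. Since $M$ and $q$ are powers of $p$ and $q\geq10^8$, we conclude that $M\geq q$.
\qed

\begin{proposition}\label{prop:odd}
Under the assumptions of this section, $r\leq q^2+1$.
\end{proposition}
\proof
We first show that $\sum_{i\in I(N)}x_i\leq q^2$ for every $G$-hyperplane $N$ of $\Phi$. If $|I(N)|\geq2$, this follows from Lemmas~\ref{lem:first}(c) and~\ref{lem:rank}, since $|E|=q^3$. If $I(N)=\{i\}$, choose $j\neq i$ with $x_j=q$. Then $X_i\cap X_j=0$ gives $x_i\leq q^2$.

By Lemmas~\ref{lem:type} and~\ref{lem:central}, there are $(s-1)/(p-1)$ choices for $N$, and $i\in I(N)$ for exactly $(s/w_i-1)/(p-1)$ of them. Summing over $N$ and using $w_i=x_i$, we obtain
\[
\sum_{i=1}^r(s-x_i)\leq(s-1)q^2.
\]
The $X_i$ meet pairwise trivially, so also $\sum_{i=1}^r(x_i-1)\leq s-1$. Adding these two inequalities gives $r(s-1)\leq(s-1)(q^2+1)$.
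\qed

\section{The case $p=2$}

For $p=2$ the squaring map gives a further restriction on the set $\calG$ of Proposition~\ref{prop:good}.

\begin{lemma}\label{lem:two}
Assume Hypothesis $\ref{hyp}$ holds with $p=2$. Then $|\calG|<4\sqrt{s}$.
\end{lemma}
\proof
We may assume that $|\calG|\geq2$. There is a $G$-hyperplane $N$ of $\Phi$ such that $Y_i\cap Y_j\leq N/\Psi$ for all distinct $i,j\in\calG$. If $\Psi\neq1$, this follows from Lemma~\ref{lem:second}(a), since $\calG\subseteq J(L)$ for every $L$. If $\Psi=1$, then $Y_i\cap Y_j$ is trivial and any $N$ will do.

Since $Y$ is central in $G/\Psi$ and elementary abelian, $g\Phi\mapsto g^2\Psi$ is a well-defined map $E\to Y$. It sends $E_i$ into $Y_i$. Reducing it modulo $N$ gives a quadratic form $Q:E\to\F_2$ that vanishes on $E_i\cap E_j$ for all distinct $i,j\in\calG$. The form $Q$ is nonzero, because $G/N$ is not elementary abelian. A nonzero polynomial function of degree at most $2$ over $\F_2$ is nonzero on at least a quarter of all vectors.

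For $e\in E$, let $\nu(e)$ be the number of $i\in\calG$ with $e\in E_i$. We have shown that $\nu(e)\leq1$ for at least a quarter of all $e\in E$. Choose $e$ uniformly at random. The events $e\in E_i$ have probabilities $1/x_i$, and they are pairwise independent since $E_i+E_j=E$ for $i\neq j$. So $\nu$ has mean $m=\sum_{i\in\calG}1/x_i$ and variance at most $m$. If $m\geq6$, then the variance would be at least $(m-1)^2/4>m$. Hence $m<6$. By the Cauchy--Schwarz inequality and \eqref{eq:good},
\[
|\calG|^2\leq m\sum_{i\in\calG}x_i<12s,
\]
and the lemma follows.
\qed

\noindent
{\it Proof of Theorem $\ref{even}$.}
Let $s$ be even. If $s$ is not a power of $2$, then $r\leq\sqrt{s}+1$ by Lemma~\ref{lem:sylow}. Otherwise Hypothesis~\ref{hyp} holds with $p=2$, by Lemma~\ref{lem:dict}, and $r\leq20\sqrt{s}$ by Proposition~\ref{prop:good} and Lemma~\ref{lem:two}. The existence statement follows from Lemmas~\ref{lem:exeven} and~\ref{lem:dict}.
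\qed

\noindent
{\it Proof of Theorems $\ref{main}$ and $\ref{structure}$.}
The bound $r<3s^{2/3}+16\sqrt{s}$ follows from Lemma~\ref{lem:sylow} if $s$ is not a prime power, and from Proposition~\ref{prop:good} if it is.

Now let $s\geq10^{24}$. There is nothing more to prove if $r<s^{2/3}$, so suppose that $r\geq s^{2/3}$. Then $r>20\sqrt{s}$, so by Lemma~\ref{lem:sylow} and Theorem~\ref{even}, $s$ is a power of an odd prime $p$. Thus the assumptions of Section 5 hold, and $r\leq s^{2/3}+1$ by Proposition~\ref{prop:odd}. By Lemma~\ref{lem:type}, $s=q^3$ for a power $q$ of $p$, and $|\Phi|=s$. By Lemma~\ref{lem:rank}, $G$ has exponent $p$, so $G'=\Phi$. This subgroup is central by Lemma~\ref{lem:central}.
\qed

\end{document}
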